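# A Short Proof of the Fine-Grained Cross-Composition Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heeger, Nichterlein, and Niedermeier [STACS 2023] proved a general theorem that transfers polynomial lower bounds to parameterized running times of the form $\widetilde O(n^\gamma+\ell^\beta)$. We give a shorter proof, valid for the full range of exponents. The two numerical hypotheses of the theorem say exactly that a certain interval is nonempty, and any point of this interval completes the argument.

We also rederive the applications to string, geometric, and graph problems. Two of their proofs become much shorter:

- 3-Sum is decomposed by sorting, without randomization or a convolution problem.
- The composition for Discrete Fréchet Distance is a direct construction whose correctness rests on the pigeonhole principle.

## 1 Introduction

Many polynomial-time algorithms become faster when some parameter $\ell$ of the input is small. For instance, a longest common subsequence of two length-$n$ strings can be found in $\widetilde O(\ell n)$ time, where $\ell$ is its length. An additive bound such as $\widetilde O(n+\ell^2)$ would be better still, and a quickly computable small kernel would provide one.

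Heeger, Nichterlein, and Niedermeier [11] showed how to argue against such bounds. One cuts an instance of a hard problem into small pieces, glues the pieces into one instance of the target problem, and runs the assumed algorithm. Their main theorem states for which $\beta$ and $\gamma$ this yields a faster algorithm for the hard problem. In this work, we simplify its proof.

### 1.1 Related work

The theorem, its two underlying definitions, and the three-step algorithm above are from [11], which contains the only proof we know of. Cross-compositions originate in kernelization lower bounds [5], and the hardness of a disjunction of many small instances appears in [2]. Earlier parameterized lower bounds in P concern common subsequences [7, 8] and strict kernels [9].

The applications in [11] assume SETH, the 3SUM hypothesis, or the APSP hypothesis. Alman and Vassilevska Williams [4] have since refuted the latter two, and refutations of ETH, hence of SETH, have been announced (see [12]). The main theorem is an unconditional implication and is unaffected. We use none of these recent results. We state the applications as reductions with explicit running times, so that they remain informative.

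### 1.2 Our Results & Technique

**Framework.** The algorithm has one free parameter $\lambda>0$, which governs the number of pieces. The proof in [11] determines $\lambda$ by equating the costs $n^\gamma$ and $\ell^\beta$, and then estimates the resulting exponent. Since this $\lambda$ may be negative, a second argument increases $\beta$ until it is positive.

We never compare the two costs with each other. Instead, we write the time budget as $q^c$, where $q$ is the size of a piece, and compare each cost with the budget. This gives linear constraints on $c$, and the threshold in the theorem is simply the upper limit for $c$. The balancing, the estimate of the balanced exponent, and the correction for negative $\lambda$ all disappear. The complete proof is in Section 2 and relies on no other result.

**Applications.** Sections 3 and 4 are not needed for the theorem. They prove the following instances of it.

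| Target problem | Parameter $\ell$ | Hard problem | $\alpha$ |
|---|---|---|---|
| Longest Common Subsequence | solution size | Orthogonal Vectors | 2 |
| Longest Common (Weakly) Increasing Subsequence | solution size | Orthogonal Vectors | 2 |
| Discrete Fréchet Distance | shift | Orthogonal Vectors | 2 |
| Planar Motion Planning | obstacles near an obstacle | 3-Sum | 2 |
| Negative Triangle | largest component | Negative Triangle | 3 |
| 2nd Shortest Path | directed feedback vertex number | Negative Triangle | 3 |
| Triangle Collection | largest component | Triangle Collection | 3 |

*Table 1: For $1<\gamma<\alpha$ and $0<\beta<\gamma(\alpha-1)/(\gamma-1)$, an $\widetilde O(n^\gamma+\ell^\beta)$-time algorithm for the target problem gives an $O(n^{\alpha-\varepsilon})$-time algorithm for the hard problem.*

The simplifications here are Lemma 3.2, which uses a known self-reduction [13], and Lemma 4.2, which uses a new construction. The other constructions follow [11] and are included for completeness. The only reductions we cite without proof are the unparameterized ones for strings in Section 4.1.

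### 1.3 Preliminaries and Notation

We write $[t]=\{1,\dots,t\}$. All exponents are constants, and numbers have logarithmically many bits. The notation $\widetilde O$ hides factors polylogarithmic in the size parameters and in the number of instances.

**Problem definitions.**

- *Orthogonal Vectors:* Given two lists $A,B$ of $n$ vectors in $\{0,1\}^d$ with $d\in O(\log n)$, is some $a\in A$ orthogonal to some $b\in B$?
- *3-Sum:* Given $n$ integers, do three of them, not necessarily distinct, sum to zero?
- *Negative-Weight $k$-Clique:* Does an $n$-vertex graph with integer edge weights have a $k$-clique of negative weight? The case $k=3$ is *Negative Triangle*.
- *Longest Common Subsequence:* Do two length-$n$ strings have a common subsequence of length $k$? In the *(weakly) increasing* variants, letters are integers and the subsequence must be (weakly) increasing.
- *Discrete Fréchet Distance:* Given two lists of $n$ points in the plane, is there a traversal of width at most $k$? A *traversal* moves two pointers from the first points to the last, advancing one or both by one position per step. Its *width* is the largest distance between the two current points, and its *shift* is the largest difference between their positions. Here $\ell$ is the least shift of a minimum-width traversal.
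- *Planar Motion Planning:* Can a rod be moved between two given placements without touching any of $n$ disjoint axis-parallel segments? Here $\ell$ is the largest number of segments within one rod length of a single segment.
- *2nd Shortest Path:* In an $n$-vertex digraph with nonnegative weights, does the second shortest simple path between two given vertices have weight at most $k$?
- *Triangle Collection:* In a vertex-colored $n$-vertex graph, does every triple of colors occur on a triangle?

## 2 Framework

We first recall the two notions from [11].

**Definition 2.1 (OR-decomposition).** Let $\alpha>1$. An *$\alpha$-OR-decomposition* of a problem $\mathcal P$ receives $\lambda>0$ and an instance $I$ with parameter $n$. With $q:=n^{\alpha/(\alpha+\lambda)}$, it outputs $\widetilde O(q^\lambda)$ instances of $\mathcal P$, called *pieces*, each with parameter $\widetilde O(q)$. The instance $I$ is a yes-instance if and only if some piece is. The running time is $\widetilde O(n^{\alpha'})$ for some $\alpha'<\alpha$, which may depend on $\lambda$.

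**Definition 2.2 (OR-cross-composition).** Let $\nu\ge1$ and $\mu\ge0$. A *$(\nu,\mu)$-OR-cross-composition* from $\mathcal P$ into $\mathcal Q$ receives instances $I_1,\dots,I_t$ of $\mathcal P$ whose largest parameter is $m$. In $\widetilde O(tm^\nu+\sum_i|I_i|)$ time, it outputs an instance of $\mathcal Q$ with parameters $n_{\mathcal Q}\in\widetilde O(tm^\nu)$ and $\ell\in\widetilde O(m^\mu)$. This is a yes-instance if and only if some $I_i$ is.

The following is the main theorem of [11].

**Theorem 2.3.** *Let $\alpha>\nu\ge1$, $\gamma>1$, and $\mu>0$ satisfy $\alpha>\nu\gamma$. Suppose that $\mathcal P$ has an $\alpha$-OR-decomposition and a $(\nu,\mu)$-OR-cross-composition into $\mathcal Q$. If $\mathcal Q$ is solvable in $\widetilde O(n_{\mathcal Q}^\gamma+\ell^\beta)$ time with*
$$0<\beta<\frac{\gamma(\alpha-\nu)}{(\gamma-1)\mu},$$
*then $\mathcal P$ is solvable in $O(n^{\alpha-\varepsilon})$ time for some $\varepsilon>0$.*

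*Proof.* Let $C:=\gamma(\alpha-\nu)/(\gamma-1)$. The hypothesis $\alpha>\nu\gamma$ is equivalent to $\alpha<C$, and the hypothesis on $\beta$ gives $\mu\beta<C$. Pick any $c$ with
$$\max\{\alpha,\mu\beta\}<c<C.$$
Decompose the input with $\lambda:=c-\alpha>0$, so that $n^\alpha=q^c$. Compose the pieces and solve the resulting instance, which has $n_{\mathcal Q}\in\widetilde O(q^{c-\alpha+\nu})$ and $\ell\in\widetilde O(q^\mu)$. The total size of the pieces is at most the time spent producing them, so the whole computation takes time
$$\widetilde O\big(n^{\alpha'}+q^{\gamma(c-\alpha+\nu)}+q^{\mu\beta}\big).\tag{1}$$
Both exponents of $q$ are less than $c$: the inequality $\gamma(c-\alpha+\nu)<c$ is a rearrangement of $c<C$, and $\mu\beta<c$ by choice. Hence each term of (1) is polynomially smaller than $q^c=n^\alpha$. ∎

The bound (1) itself holds for all $c>\alpha$ and $\gamma\ge1$. The kernel bound of [11] follows as well.

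**Corollary 2.4.** *Let $\alpha,\nu,\gamma,\mu,\mathcal P,\mathcal Q$ be as in Theorem 2.3. Suppose that $n_{\mathcal Q}$ is at most the input size and that $\mathcal Q$ is solvable in $\widetilde O(n_{\mathcal Q}^\xi)$ time. If $\mathcal Q$ has a kernel of size $\widetilde O(\ell^\beta)$ computable in $\widetilde O(n_{\mathcal Q}^\gamma)$ time, where $0<\beta\xi\mu<C$, then $\mathcal P$ is solvable in $O(n^{\alpha-\varepsilon})$ time for some $\varepsilon>0$.*

*Proof.* Computing and solving the kernel takes $\widetilde O(n_{\mathcal Q}^\gamma+\ell^{\beta\xi})$ time. Apply Theorem 2.3. ∎

## 3 OR-decomposable problems

Since $q^\lambda=(n/q)^\alpha$, we may cut the input into $z\in O(n/q)$ blocks of at most $\lceil q\rceil$ elements and form $O(z^\alpha)$ pieces from them. Every piece below is a sub-instance of the input. It therefore suffices to check that each solution lies in some piece.

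**Lemma 3.1.** *Orthogonal Vectors has a 2-OR-decomposition. For $k\ge3$, Negative-Weight $k$-Clique has a $k$-OR-decomposition.*

*Proof.* For vectors, pair each block of $A$ with each block of $B$, repeating vectors to equalize sizes. This takes $\widetilde O(z^2q)=\widetilde O(n^2/q)$ time. For graphs, output the subgraph induced by each $k$-tuple of vertex blocks, in $O(z^kq^2)=O(n^k/q^{k-2})$ time. ∎

For 3-Sum, the proof in [11] passes through two convolution problems and a randomized reduction. The sorting argument of Lincoln, Vassilevska Williams, Wang, and Williams [13] makes this unnecessary.

**Lemma 3.2.** *3-Sum has a deterministic 2-OR-decomposition.*

*Proof.* Sort the numbers, delete duplicates, and cut them into consecutive blocks $A_1,\dots,A_z$. Partition $[z]^3$ into *diagonals*, the maximal sequences with step $(1,1,1)$. There are at most $3z^2$ of them, since each starts at a triple containing a $1$. The quantity
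$$\sigma(i,j,h):=\min A_i+\min A_j+\min A_h$$
increases along each diagonal. On each diagonal, find by binary search the last triple with $\sigma\le0$, if there is one, and output $A_i\cup A_j\cup A_h$. This takes $\widetilde O(n^2/q)$ time.

If $A_i\times A_j\times A_h$ contains a solution, then $\sigma(i,j,h)\le0$, and $\sigma(i+1,j+1,h+1)>0$ whenever this triple exists. So $(i,j,h)$ is chosen. ∎

**Applying the framework.** For Orthogonal Vectors and 3-Sum ($\alpha=2$) and for Negative Triangle ($\alpha=3$), the decomposition takes $\widetilde O(n^\alpha/q)$ time. Theorem 2.3 and (1) thus give the following.

**Proposition 3.3.** *Suppose that one of these three problems $(1,1)$-OR-cross-composes into $\mathcal Q$, and that $\mathcal Q$ is solvable in $\widetilde O(n_{\mathcal Q}^\gamma+\ell^\beta)$ time with $\gamma\ge1$. Then, for every $c>\alpha$, that problem is solvable in time*
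$$\widetilde O\big(q^{c-1}+q^{\gamma(c-\alpha+1)}+q^\beta\big),\qquad q=n^{\alpha/c}.$$
*If $1<\gamma<\alpha$ and $0<\beta<\gamma(\alpha-1)/(\gamma-1)$, then this is $O(n^{\alpha-\varepsilon})$ for suitable $c$ and $\varepsilon>0$.*

For example, if $\alpha=2$, then an $\widetilde O(n_{\mathcal Q}+\ell^2)$-time algorithm yields time $\widetilde O(n^{4/3})$, by taking $c=3$.

## 4 Applications

It remains to give the compositions. In this section, "composes" means "$(1,1)$-OR-cross-composes", with $\ell$ as in Table 1. We are always given $t$ instances with parameter at most $m$.

### 4.1 String problems

We use the following known reductions. An Orthogonal Vectors instance with $m$ vectors of dimension $d$ can be transformed in $\widetilde O(m)\cdot d^{O(1)}$ time into an equivalent instance $(x,y,k)$ of Longest Common Subsequence [1]. The same holds for the increasing [8] and the weakly increasing [8, 14] variant.

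**Lemma 4.1.** *Orthogonal Vectors composes into each of the three string problems.*

*Proof.* Transform the instances into $(x_i,y_i,k_i)$, and let $k:=\max_i k_i\in\widetilde O(m)$. Append the same $k-k_i$ new, larger, increasing letters to $x_i$ and $y_i$. Shift the $t$ alphabets so that they are disjoint. Output $x_1x_2\cdots x_t$ and $y_t\cdots y_2y_1$ with threshold $k$, using an unmatched letter to equalize the lengths.

Letters from different alphabets occur in opposite orders in the two strings, so a common subsequence uses only one alphabet. The optimum is therefore the largest of the $t$ optima, which is $\widetilde O(m)$. ∎

### 4.2 Computational Geometry

We begin with Discrete Fréchet Distance. The vector codes and the start and end markers below adapt those of Bringmann [6], who also gave an OR-gadget for a different parameter. The composition in [11] chains copies of his reduction and analyzes which pointer can get ahead. We count instead: the second list poses $t$ tests, and the first list contains $t-1$ zero vectors, each of which can pass one test.

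**Lemma 4.2.** *Orthogonal Vectors composes into Discrete Fréchet Distance.*

*Proof.* Let the instances be $(A_i,B_i)$. By repeating vectors and appending zeros, assume that all lists have $m$ vectors of the same dimension. As in [11], append the binary expansion of $i$ and its complement to the vectors of $A_i$, and append the same two strings in the opposite order to those of $B_i$. This preserves each instance and ensures that $A_i$ and $B_j$ have no orthogonal pair for $i\ne j$. Let $d$ be the new dimension.

*Construction.* Encode vectors $a$ and $b$ by lists $a^+$ and $b^-$ of $d$ points. Their $h$-th points are $(2(-1)^h,\,2+a[h])$ and $(2(-1)^h,\,-2-b[h])$, respectively. We also use
$$s=(-1,0),\quad e=(1,0),\quad s'=(-1,-5),\quad e'=(1,-5),\quad r=(0,-4),\quad o=(0,0).$$
Define the *gadget* $G(a):=s\,a^+e$, and let $G(A)$ be the concatenation of all $G(a)$ with $a\in A$. For $B=(b_1,\dots,b_m)$, let $H(B):=s'\,b_1^-\,r\,b_2^-\,r\cdots r\,b_m^-\,e'$. With $\mathbf 0$ the zero vector of dimension $d$, output the threshold $5$ and the lists
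$$X:=G(A_1)\,G(\mathbf 0)\,G(A_2)\cdots G(\mathbf 0)\,G(A_t),\qquad Y:=o\,H(B_1)\,o\,H(B_2)\cdots o\,H(B_t)\,o.$$

Call a point of $X$ and a point of $Y$ *close* if their distance is at most $5$. The close pairs are exactly the following:

- $o$ and any point of $X$;
- $s$ and $s'$, as well as $e$ and $e'$, both at distance exactly $5$;
- $s$ or $e$, together with $r$ or a point of some $b^-$;
- the $h$-th point of $a^+$ and the $h'$-th point of $b^-$, if $h\equiv h'\pmod 2$ and $a[h]\,b[h']=0$.

All other pairs have distance at least $\sqrt{29}$, the distance from $s$ to $e'$.

**Claim.** *A traversal of width at most $5$ exists if and only if $X$ contains $t$ gadgets $G(a_1),\dots,G(a_t)$, at increasing positions, such that each $a_i$ is orthogonal to some vector of $B_i$.*

Given such gadgets, proceed as follows for $i=1,\dots,t$, where $b\in B_i$ is orthogonal to $a_i$. Rest on the $o$ before $H(B_i)$ while advancing in $X$ to the $s$ of $G(a_i)$. Rest on this $s$ while advancing in $Y$ to the point before $b^-$. Advance both pointers $d+1$ times. Rest on $e$ while advancing in $Y$ to the next $o$. After the last round, finish $X$. Only close pairs occur.

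Conversely, consider a traversal of width at most $5$. When it reaches the $s'$ of $H(B_i)$, it is at the $s$ of some gadget $G(a_i)$. When it reaches the following $e'$, it is at a copy of $e$. Hence all of $a_i^+$ is traversed within $H(B_i)$, and the gadget for $i+1$ lies strictly later. No point of $a_i^+$ is close to $s'$, $r$, or $e'$, so $a_i^+$ is traversed within a single code $b^-$. The parities must agree throughout, so each step there advances both pointers. Both codes have $d$ points, so equal coordinates meet, and $a_i$ is orthogonal to $b$. This proves the claim.

*Correctness.* If $(A_j,B_j)$ is a yes-instance, choose its orthogonal vector from $A_j$ together with all $t-1$ inserted zero vectors. Exactly $j-1$ of these precede it, so the claim applies. Conversely, among any $t$ gadgets at least one is not an inserted one. It belongs to an input vector and yields an orthogonal pair.

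*Parameters.* Let $L:=(m+1)(d+2)$, the length of $G(A_i)G(\mathbf 0)$. Repeating points does not change the minimum width. Repeat the points $o$ so that each part $o\cdots o\,H(B_i)$ has length $L$, and repeat the last point of $X$ until both lists have length $tL+1$.

For a yes-instance, the traversal above has width $5$, which is optimal because of $s'$. It passes $H(B_i)$ within $G(A_i)$ or an adjacent zero gadget, so its shift is $O(L)$. For a no-instance, pass each $H(B_i)$ while resting on the first $s$ of $G(A_i)$, and advance in $X$ only while resting on $o$. This has width $\sqrt{29}$, which is then optimal, and shift $O(L)$. As $L\in\widetilde O(m)$, the lemma follows. ∎

For Planar Motion Planning, we follow the sketch in [11] and place copies of the perforated walls of Gajentaan and Overmars [10] side by side. We supply coordinates and a full proof.

**Lemma 4.3.** *3-Sum composes into Planar Motion Planning.*

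*Proof.* Let $S_1,\dots,S_t\subseteq[-M,M]$ be nonempty sets of integers, with $M\ge1$. The rod has length $14$. The obstacles are:

- *posts* $\{8i+4\}\times[-2,2]$ for $-1\le i\le t+1$, the two outermost being extended down to height $-22$;
- *middle walls* $[8i-3,8i+3]\times\{0\}$ for $0\le i\le t+1$;
- a *top wall* and a *cap*, spanning $[-7,8t+15]$ at heights $3$ and $-23$;
- a *bottom wall* and a *floor*, spanning $[-3,8t+11]$ at heights $-3$ and $-20$.

For each $a\in S_i$, cut open holes of radius $1/(8M)$ around $x=8i+a/M$ in the top and bottom walls, and around $x=8i-a/(2M)$ in the middle wall. The source lies in the *room* $(-4,8t+12)\times(-20,-3)$, and the target lies above height $3$.

Suppose that $a+b+c=0$ in $S_i$. The centers of the top hole of $a$, the bottom hole of $b$, and the middle hole of $c$ lie on a line with $|dx/dy|\le1/3$. This line meets no obstacle above the floor, so the rod can slide along it out of the room. Both the room and the half-plane above height $3$ are convex, obstacle-free, and large enough to turn the rod. Hence the target is reachable.

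Conversely, the midpoint of the rod must cross the boundary of $[-4,8t+12]\times[-20,0]$. The vertical sides are posts, so it crosses at some $(x_0,y_0)$ with $y_0\in\{0,-20\}$. Let $u\le4$ be its distance to the nearest post. This post extends at least $2$ above and below $y_0$, and the rod avoids it, so the rod has $|dx/dy|<u/2$. Since $3\sqrt5<7$, the rod reaches both heights $y_0\pm3$, within horizontal distance $3u/2$ of $x_0$.

If $u<1$, then the rod hits the top wall or the cap, which are solid within horizontal distance $5/2$ of each post. So the midpoint is in a middle hole of some $S_i$, and $|x_0-8i|\le5/8$. The rod then crosses heights $\pm3$ within $53/8$ of $8i$, whereas the holes of other sets and the ends of these two walls are at least $55/8$ away. It thus passes through holes of three numbers $a,b,c\in S_i$. Averaging the two outer crossing points gives $|a+b+c|/(2M)<1/(4M)$, so $a+b+c=0$.

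There are $O(tm)$ segments. The floor and the cap are near only each other and the outermost posts. All other segments have constant length, and any vertical strip of constant width meets $O(m)$ segments. Hence $\ell\in O(m)$. ∎

### 4.3 Graph Problems

The construction for 2nd Shortest Path uses the detours of Vassilevska Williams and Williams [15], with one path shared by all instances as in [11].

**Lemma 4.4.** *Negative Triangle composes into Negative Triangle and into 2nd Shortest Path.*

*Proof.* For the first statement, take the disjoint union.

For the second, let $G_1,\dots,G_t$ have vertex set $[m]$ and weights in $[-M,M]$ with $M\ge1$, and put $W:=3M$. Take a directed path $p_0,\dots,p_m$ of weight $0$, and vertices $b_{i,u},c_{i,u}$ for $i\in[t]$ and $u\in[m]$. For each ordered pair $(u,v)$ joined in $G_i$ by an edge of weight $w$, add the arcs
$$p_{u-1}\to b_{i,v},\qquad b_{i,u}\to c_{i,v},\qquad c_{i,u}\to p_v,$$
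with weights $(m-u)W+w+M$, $\;w+M$, and $vW+w+M$, respectively. The terminals are $p_0$ and $p_m$, and $k:=(m+1)W-1$.

Any simple path between the terminals other than $p_0,\dots,p_m$ has a first detour, leading from some $p_{u-1}$ to some $p_{u'}$ with $u'\ge u$. This detour corresponds to a three-edge walk from $u$ to $u'$ in some $G_i$, say of weight $\omega\ge-W$. Its own weight is $(m+1+u'-u)W+\omega$. This is at most $k$ exactly when $u'=u$ and $\omega<0$, that is, when the walk is a negative triangle. Conversely, a negative triangle gives a path of weight at most $k$ with a single detour.

The digraph has $O(tm)$ vertices, and deleting $p_0,\dots,p_m$ makes it acyclic. ∎

### 4.4 Triangle Collection

Triangle Collection is not a disjunction of its pieces, but the same analysis applies, as observed in [11]. Form the $z^3$ induced subgraphs of Lemma 3.1 and take their disjoint union, keeping the colors. The same color triples occur on triangles as in the input. The union is built in $O(n^3/q)$ time, has $O(q^{\lambda+1})$ vertices, and has components of size $O(q)$. These are the only facts used to obtain (1) with $\alpha=3$ and $\nu=\mu=1$. Together with Proposition 3.3 and Lemmas 4.1–4.4, this gives the following.

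**Corollary 4.5.** *In each row of Table 1, an $\widetilde O(n^\gamma+\ell^\beta)$-time algorithm for the target problem yields the running time of Proposition 3.3 for the hard problem. In particular, it yields time $O(n^{\alpha-\varepsilon})$ if $1<\gamma<\alpha$ and $0<\beta<\gamma(\alpha-1)/(\gamma-1)$.*

The conditional running time lower bounds of [11] follow by the standard reductions to the hard problems [3, 15, 16]. The kernel bounds follow as in Corollary 2.4.

## 5 Conclusion

The cross-composition theorem of [11] comes down to choosing a number between $\max\{\alpha,\mu\beta\}$ and $\gamma(\alpha-\nu)/(\gamma-1)$. Neither the theorem nor its proof requires $\alpha$ to be an integer. In view of [4], it would be interesting to know whether 3-Sum or Negative Triangle has an $\alpha$-OR-decomposition with $\alpha$ below the exponent of the textbook algorithm.

## References

1. A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.
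2. A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. *ACM Trans. Algorithms* 18(1), 2022.
3. A. Abboud, V. Vassilevska Williams, H. Yu. Matching triangles and basing hardness on an extremely popular conjecture. *SIAM J. Comput.* 47(3), 2018.
4. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
5. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.* 28(1), 2014.
6. K. Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. FOCS 2014.
7. K. Bringmann, M. Künnemann. Multivariate fine-grained complexity of longest common subsequence. SODA 2018.
8. L. Duraj, M. Künnemann, A. Polak. Tight conditional lower bounds for longest common increasing subsequence. *Algorithmica* 81, 2019.
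9. T. Fluschnik, G. B. Mertzios, A. Nichterlein. Kernelization lower bounds for finding constant-size subgraphs. CiE 2018.
10. A. Gajentaan, M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. *Comput. Geom.* 5, 1995.
11. K. Heeger, A. Nichterlein, R. Niedermeier. Parameterized lower bounds for problems in P via fine-grained cross-compositions. STACS 2023, 35:1–35:19. arXiv:2301.00797.
12. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
13. A. Lincoln, V. Vassilevska Williams, J. R. Wang, R. R. Williams. Deterministic time-space trade-offs for k-SUM. ICALP 2016.
14. A. Polak. Why is it hard to beat $O(n^2)$ for longest common weakly increasing subsequence? *Inf. Process. Lett.* 132, 2018.
15. V. Vassilevska Williams, R. R. Williams. Subcubic equivalences between path, matrix, and triangle problems. *J. ACM* 65(5), 2018.
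16. R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.* 348, 2005.
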